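# Maximal order types of recursive data types: Weiermann's conjecture and Friedman's gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the maximal order type of every well partial order built from given ones by sums, products, lists, multisets and arbitrarily nested Kruskal fixed points. This proves Weiermann's conjecture that $o(\mathcal T(W))=\vartheta(o(W(\Omega)))$, determines the exact threshold for its validity, and extends it beyond the Bachmann–Howard range. It also gives the maximal order types of Friedman's trees with $n$ labels, under the weak and the strong gap condition, for every $n$. These were previously known for $n\le 2$.

## 1. Introduction

The uniform Kruskal theorem extends Kruskal's theorem from trees to general recursive data types. It is equivalent to $\Pi^1_1$-comprehension [FRW, U1]. Freund and Uftring [FU] showed that its restriction to finitely generated data types is equivalent to the original Kruskal theorem.

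These results measure whole classes of instances. The standard measure of a single well partial order (wpo) $P$ is its *maximal order type* $o(P)$, the largest order type of a linear extension [dJP]. We solve two central problems about this invariant.

### Weiermann's conjecture

Let $\mathit{Map}$ consist of the transformations built from a placeholder and countable wpos using disjoint sums, products, Higman's order $X^*$, and the order $\mathcal B(X)$ of leaf-labelled ordered binary trees. For $W\in\mathit{Map}$, the order $\mathcal T(W)$ has a least element $\circ$ and an element $\kappa(\sigma)$ for each $\sigma\in W(\mathcal T(W))$. It is ordered by homeomorphic embedding.

Let $\Omega=\omega_1$, and let $\vartheta$ be the usual collapsing function. The conjecture goes back to Weiermann [W]. In the formulation of van der Meeren, Rathjen and Weiermann [MRW2, §2.3], it says that
$$o(\mathcal T(W))=\vartheta\big(o(W(\Omega))\big)\qquad\text{whenever }W\in\mathit{Map}\text{ and }\Omega^3\le o(W(\Omega))\le\varepsilon_{\Omega+1}.$$

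Earlier results concern particular families. They include Schmidt's labelled trees [Sch], Hasegawa's algebras [H], orders around the big Veblen number [MRW1], and the case $W=\mathcal B$ [MRW2]. The last paper also proves the upper bound for a family with one layer of lists; see also [vdM]. General methods for linearizing Kruskal fixed points appear in [FRW, F2], but do not give maximality.

In Section 2 we define iterated collapsing functions $\vartheta_m$, with values below $\Omega_m=\omega_m$. The function $\vartheta_1$ agrees with $\vartheta$ from $\Omega\cdot\omega$ to $\varepsilon_{\Omega+1}$.

**Theorem A.** *If $W\in\mathit{Map}$ and $o(W(\Omega))=\Omega^2+\beta$, then $o(\mathcal T(W))=\vartheta_1(\beta)$. In particular, Weiermann's conjecture holds. Its threshold $\Omega^3$ can be lowered to $\Omega^2\cdot\omega$, and its formula fails whenever $\Omega^2\le o(W(\Omega))<\Omega^2\cdot\omega$.*

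No upper bound on $\beta$ is assumed in the first assertion.

### The gap condition

Consider finite unordered rooted trees with labels in $\{0,\dots,n-1\}$. A *weak gap embedding* is an injection $f$ that preserves infima and labels and has the following property: if $v$ is a child of $u$, then every vertex strictly between $f(u)$ and $f(v)$ has label at least that of $v$. It is *strong* if, in addition, every proper ancestor of the image of the root has label at least that of the root.

Friedman proved that these trees form a wpo for every $n$, and that this statement is unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [Si]. The maximal order type was known for $n=1$ [Sch] and $n=2$ (see [vdM] and the introduction of [RMW]). The general case is raised in [MRW2, RMW]. For sequences in place of trees, see [RMW, U2].

For $\alpha<\omega_\omega$, let $m\ge1$ be least with $\alpha<\Omega_m$, and put
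$$s_0(\alpha)=\alpha,\qquad w_{n+1}(\alpha)=\vartheta_m\big(s_n(\Omega_m)^\omega+\alpha\big),\qquad s_{n+1}(\alpha)=s_n(w_{n+1}(\alpha)).$$

**Theorem B.** *For every $n\ge1$, the trees with $n$ labels have maximal order type $w_n(0)$ under weak gap embeddability and $s_n(0)$ under strong gap embeddability.*

For example, $w_1(0)=\vartheta_1(\Omega_1^\omega)$ and $w_2(0)=\vartheta_1(\vartheta_2(\Omega_2^\omega+\Omega_1)^\omega)$. The first new value is
$$w_3(0)=\vartheta_1\Big(\vartheta_2\big(\Omega_2^\omega+\vartheta_2(\vartheta_3(\Omega_3^\omega+\Omega_2)^\omega+\Omega_1)\big)^{\omega}\Big).$$

### The general theorem

Section 3 defines *types* $W$, allowing arbitrary nesting of fixed points. It assigns to each type an ordinal function $|W|$ by an explicit recursion. Theorems A and B follow from the next result.

**Theorem C.** *For every type $W$ and all nonempty wpos $P_1,\dots,P_k$ of cardinality below $\aleph_\omega$, the order $W(P_1,\dots,P_k)$ is a wpo, and*
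$$o\big(W(P_1,\dots,P_k)\big)=|W|\big(o(P_1),\dots,o(P_k)\big).$$

For the upper bound we use the left-set method of [dJP, Sch, MRW2]. We require all reductions to work for every binary relation on the labels, which lets them pass through nested fixed points. A closure lemma controls the ordinals that arise.

For the lower bound we construct linearizations in which an ordinal and the labels of its image belong to the same Skolem hulls. This property also passes through fixed points.

We work in ZFC.

## 2. Orders and ordinals

A *quasi-embedding* is a map $f$ such that $f(x)\le f(y)$ implies $x\le y$. Put $L(x)=\{y:x\not\le y\}$. Write $\oplus,\otimes$ for natural sum and product. We use these standard facts [dJP]:

- $P$ is a wpo if and only if every $L(x)$ is a wpo. In that case $o(P)=\sup_x(o(L(x))+1)$.
- If $P$ quasi-embeds into a wpo $Q$, then $P$ is a wpo and $o(P)\le o(Q)$.
- The ordinal $o(P)$ quasi-embeds into $P$.
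- The disjoint sum satisfies $o(P+Q)=o(P)\oplus o(Q)$.

**Lemma 2.1.** *If $o(P)=\omega^{a_1}+\dots+\omega^{a_k}$ in Cantor normal form, then $P$ can be partitioned into sets of maximal order types $\omega^{a_1},\dots,\omega^{a_k}$.*

*Proof.* By the first fact and induction, every $\alpha\le o(P)$ equals $o(D)$ for a downward closed $D\subseteq P$. Let $\alpha$ be the sum of the first $k-1$ terms. Then $\alpha+o(P\setminus D)\le o(P)\le\alpha\oplus o(P\setminus D)$, so $o(P\setminus D)=\omega^{a_k}$. Continue with $D$. ∎

Let $E(\alpha)$ be the set of $\varepsilon$-numbers in the hereditary Cantor normal form of $\alpha$. Thus $E(\varepsilon)=\{\varepsilon\}$ for an $\varepsilon$-number, and otherwise $E(\omega^{a_1}+\dots+\omega^{a_k})=\bigcup_iE(a_i)$.

Put $a^\dagger=a+1$ if $a=\varepsilon+n$ for an $\varepsilon$-number $\varepsilon$ and $n<\omega$. Put $a^\dagger=a$ otherwise. For $\alpha=\omega^{a_1}+\dots+\omega^{a_k}>0$ in normal form, define
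$$\operatorname{list}(\alpha)=\omega^{\omega^{(-1+\alpha)^\dagger}},\qquad \operatorname{mset}(\alpha)=\omega^{\omega^{a_1^\dagger}+\dots+\omega^{a_k^\dagger}}.$$
Set $\operatorname{list}(0)=\operatorname{mset}(0)=1$. These are the known order type functions for lists [dJP, Sch] and multisets [W]. Both are strictly increasing, exceed their argument, and preserve $E$. Also,
$$E(\alpha\oplus\beta)=E(\alpha\otimes\beta)=E(\alpha)\cup E(\beta)\qquad(\alpha,\beta>0).$$

### Collapsing functions

We iterate the definition of Rathjen and Weiermann [RW]; compare [WW]. Put $\Omega_0=0$ and fix a large integer $N$. We proceed by downward recursion on $j=N,\dots,1$.

For an $\varepsilon$-number $\gamma<\Omega_j$, let $H_j(\gamma)$ be the least set $H$ such that:

1. $H$ contains $\Omega_j,\dots,\Omega_N$ and all $\varepsilon$-numbers below $\gamma$;
2. if $E(\alpha)\subseteq H$, then $\alpha\in H$;
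3. if $j<m\le N$, $\beta\in H\cap\operatorname{dom}\vartheta_m$ and $\vartheta_m(\beta)>\Omega_{m-1}$, then $\vartheta_m(\beta)\in H$.

We call $H_j(\gamma)$ a *hull of level $j$*. It has cardinality $|\gamma|$ and is increasing and continuous in $\gamma$.

If $\alpha$ belongs to some hull of level $j$, let $k_j(\alpha)$ be the largest $\varepsilon$-number $\gamma<\Omega_j$ with $\alpha\notin H_j(\gamma)$, or $0$ if there is none. Then
$$\alpha\in H_j(\gamma)\iff k_j(\alpha)<\gamma.$$
If moreover $\alpha<\Omega_{j+1}$, define $\vartheta_j(\alpha)$ as the least $\varepsilon$-number $\gamma<\Omega_j$ such that
$$\alpha\in H_j(\gamma)\quad\text{and}\quad\vartheta_j(\beta)<\gamma\text{ for all }\beta\in H_j(\gamma)\cap\alpha.$$

Unlike some authors, we do not force the values of $\vartheta_j$ to lie above $\Omega_{j-1}$. This accounts for the summands $+\,\Omega_{j-1}$ in the examples after Theorem B. Our results hold for every sufficiently large $N$, so the ordinals in them do not depend on $N$.

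**Lemma 2.2.** *Let $H=H_j(\gamma)$.*

- **(H1)** *$\alpha\in H$ if and only if $E(\alpha)\subseteq H$.*
- **(H2)** *$H\cap\Omega_j=\gamma$.*
- **(H3)** *If $j<m$ and $\vartheta_m(\beta)>\Omega_{m-1}$, then $\vartheta_m(\beta)\in H$ if and only if $\beta\in H$.*
- **(H4)** *If $j<m$ and $\beta\in H$, then $k_m(\beta)$ is defined and belongs to $H$.*
- **(H5)** *$\vartheta_j$ is well defined and injective. If $i\le j$ and $k_j(\alpha)<\Omega_i$, then $\vartheta_j(\alpha)<\Omega_i$. In particular, no $\Omega_i$ is a value of $\vartheta_j$.*
- **(H6)** *If $\beta\in H\cap\Omega_{j+1}$ and $\vartheta_j(\beta)\ge\gamma$, then $\gamma=\vartheta_j(\beta')$ for some $\beta'\le\beta$.*

*Proof.* Use downward induction on $j$. Claims (H1)–(H3) follow by checking which clause can put a given ordinal into $H$. For (H3) this uses the injectivity of $\vartheta_m$.

Claim (H4) follows by induction on the generation of $\beta$. Indeed, $k_m(\alpha)$ is the maximum of $k_m$ on $E(\alpha)$, or $0$ if this set is empty. For $\varepsilon$-numbers below $\Omega_m$ we have $k_m(\varepsilon)=\varepsilon$. Further, $k_m(\Omega_i)=0$ for $i\ge m$, and $k_m(\vartheta_i(\beta))=k_m(\beta)$ if $i>m$ and $\vartheta_i(\beta)>\Omega_{i-1}$.

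For existence and the bound in (H5), use induction on $\alpha$. By regularity, choose increasing $\varepsilon$-numbers $k_j(\alpha)<\gamma_0<\gamma_1<\dots<\Omega_i$ such that $\vartheta_j(\beta)<\gamma_{n+1}$ for all $\beta\in H_j(\gamma_n)\cap\alpha$. Their supremum satisfies the defining condition. For injectivity, suppose that $\alpha<\beta$ have the same value $\zeta$. Then $\alpha\in H_j(\zeta)\cap\beta$, so $\vartheta_j(\alpha)<\zeta$, a contradiction.

For (H6), take the least $\beta'\in H$ with $\vartheta_j(\beta')\ge\gamma$. Then $\gamma$ satisfies the defining condition for $\vartheta_j(\beta')$. ∎

We will often use two consequences of (H1). If $s\in H$, then $s+\xi\in H$ if and only if $\xi\in H$. If $\rho\in H$ is a power of $\omega$ and $r<\rho$, then
$$\rho\cdot\xi+r\in H\iff\xi,r\in H.\tag{1}$$

## 3. Types and their values

### Types

Types are built from variables and the one-point type $1$ by the operators below. Assign to each variable $X$ a set $P_X$ with a binary relation $\le$. A type then denotes a set of finite expressions with a binary relation. The entries of an expression that come from $X$ are its *$X$-labels*. They are counted with multiplicity.

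The *basic operators* are:

- disjoint sum $U+U'$, with incomparable summands;
- product $U\times U'$, compared componentwise;
- finite lists $U^*$;
- finite multisets $M(U)$.

For multisets, $\sigma\le\tau$ means that an injection sends each entry of $\sigma$ to an entry of $\tau$ above it. For lists, the injection must preserve the order of positions.

For a type $V(\vec X,Y)$, the *fixed point* $\mu_YV$ denotes the least set $S$ containing a formal expression $\kappa(\sigma)$ for each $\sigma\in V(\vec P,S)$. Its relation is defined recursively by
$$\kappa(\sigma)\le\kappa(\tau)\iff\sigma\le\tau,\ \text{ or }\ \kappa(\sigma)\le t\text{ for some $Y$-label $t$ of $\tau$}.\tag{2}$$
The $X$-labels of $\kappa(\sigma)$ are those of $\sigma$, together with those of its $Y$-labels. The *pointed fixed point* $\mu^\circ_YV$ is generated in the same way from an additional element $\circ$. This element has no labels, lies below everything, and lies above only itself.

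We require $V$ to be *nonlinear*: some element has at least two $Y$-labels. For $\mu_YV$ we also require an element without $Y$-labels, since otherwise the fixed point is empty. These conditions do not depend on the nonempty sets assigned to the variables.

Linear fixed points are just lists. A linear $V$ has the form $A+B\times Y$, where $A,B$ do not contain $Y$ and either summand may be absent. Then $\mu_YV\cong B^*\times A$. In the pointed case one adjoins a least element to $A$.

Induction on types, with a side induction on elements in (2), gives two properties. The first is a form of the Lifting Lemma of [MRW2].

- **(P1)** Let $g$ be a relabelling, and let $\sigma,\tau$ be elements of a type. Suppose that $g(x)\le g(y)$ implies $x\le y$ whenever $x,y$ are labels of $\sigma,\tau$, respectively, for the same variable. Then $g\sigma\le g\tau$ implies $\sigma\le\tau$.
- **(P2)** If $\sigma\le\tau$, then the multiset of $X$-labels of $\sigma$ embeds into that of $\tau$, for each $X$.

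When the $P_X$ are partial orders, so are all types. Indeed, $V(\vec P,\cdot)$ is then a normal PO-dilator, also after adjoining a least element, and (2) defines its initial Kruskal fixed point [FRW, §3].

### Conventions

If $V$ has a subterm that is headed by a fixed point operator and does not contain $Y$, we replace it by a new variable and regard the subterm as an argument of $\mu_YV$ or $\mu_Y^\circ V$. Every type thereby becomes a first-order term in basic operators and *fixed point operators* $F=\mu_YV$ or $F=\mu_Y^\circ V$. The arguments of $F$ correspond to the variables other than $Y$ that occur in $V$, and:

> Every subterm of $V$ headed by a fixed point operator contains $Y$. (∗)

Basic operators have *depth* $0$. The depth of $F$ is one more than that of $V$. The depth of a type is the largest depth of an operator in it, or $0$ if there is none.

An *atom* is a variable, or a type headed by ${}^*$, $M$ or a fixed point operator. A *monomial* is a possibly empty product of atoms. By distributivity, write
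$$V\cong V_0+A,$$
where $V_0$ is the sum of the monomials containing $Y$, and $A$ is the possibly empty sum of the others. Call $F$ *exceptional* if it is unpointed and every element of $V_0$ has a $Y$-label. In this case $A$ is nonempty.

### Values

Give each variable $X$ a positive ordinal *weight* $|X|$. The *level* of a tuple of weights is the least $m\ge1$ such that all of them are below $\Omega_m$. We only evaluate types for which level plus depth is at most $N$.

Put $|1|=1$, and interpret $+,\times,{}^*,M$ by $\oplus,\otimes,\operatorname{list},\operatorname{mset}$. An empty sum has value $0$.

For a fixed point operator $F$ with arguments $\vec\alpha$ of level $m$, give $Y$ weight $\Omega_m$. Define $\Delta$, $\eta$ and the value of $F$ by
$$|V_0|=\Omega_m^2+\Delta,\qquad
\eta=\begin{cases}-1+|A|&\text{if $F$ is exceptional,}\\ |A|&\text{otherwise,}\end{cases}\qquad
\boxed{\,|F|(\vec\alpha)=\vartheta_m(\Delta+\eta).\,}\tag{3}$$

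For example, $\mathcal B(X)=\mu_Y(X+Y\times Y)$ has value $\vartheta_m(-1+\alpha)$ at $\alpha$. The type $\mu_Y(X\times Y^*)$ of labelled trees has value $\vartheta_m(\Omega_m^\omega\cdot\alpha)$.

**Lemma 3.1.** *Let $F$ be an operator, and let $\vec\alpha$ have level $m$.*

1. *The value $|F|(\vec\alpha)$ is defined, and $\alpha_i\le|F|(\vec\alpha)<\Omega_m$. The first inequality is strict for fixed point operators.*
2. *Let $H$ be a hull. If $F$ is basic or $H$ has level below $m$, then $|F|(\vec\alpha)\in H$ if and only if all $\alpha_i\in H$.*
3. *In (3), $\Delta$ is a multiple of $\Omega_m$, and $\eta<\Omega_m$. A hull of level at most $m$ contains $\Delta$ if and only if it contains the weights of the variables in $V_0$.*

*Proof.* For basic operators, use (H1) and the identities for $E$. For fixed point operators, use induction on depth.

An atom of $V$ that contains $Y$ is either $Y$ itself or has as its value a power of $\omega$ that is at least $\Omega_m^\omega$. Hence $|V_0|$ is a multiple of $\Omega_m$, and nonlinearity gives $|V_0|\ge\Omega_m^2$. Also $|A|<\Omega_m$ and $|V|<\Omega_{m+1}$.

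By (∗), every fixed point operator in the term $V$ is evaluated at level $m+1$. The induction hypothesis for part 2 therefore gives part 3. It also shows that a hull of level at most $m$ contains $\Delta+\eta$ if and only if it contains all $\alpha_i$.

Thus $\gamma=\vartheta_m(\Delta+\eta)$ is defined. Applying the last equivalence to $H_m(\gamma)$ gives $\alpha_i<\gamma$. In particular $\gamma>\Omega_{m-1}$, so (H3) gives part 2. ∎

By part 1, the replacement used to obtain (∗) does not change the level. So (3) is valid also before that replacement. By parts 1 and 2 and (H2), every hull containing $|F|(\vec\alpha)$ contains all $\alpha_i$.

## 4. A closure lemma

Call a hull *$d$-closed* if it is closed under $|F|$, where defined, for all operators $F$ of depth at most $d$.

**Lemma 4.1.** *Let $F$ have depth $d+1$, let $\vec\alpha$ have level $m$, and put $\gamma=|F|(\vec\alpha)$. Then $H_m(\gamma)$ is $d$-closed.*

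*Proof.* Use induction on $d$. Every hull is $0$-closed, so assume $d\ge1$. Write $\gamma=\vartheta_m(\Delta+\eta)$ as in (3).

The type $V_0$ has a subterm headed by an operator of depth $d$. By (∗), it is evaluated at level $m+1$. Its value $\Gamma$ is an $\varepsilon$-number with $\Omega_m<\Gamma\le|V_0|$. Hence $\Gamma\le\Delta$.

By induction, $H_{m+1}(\Gamma)$ is $(d-1)$-closed. It contains all ordinals up to and including $\Omega_m$. By (H2),
$$|U|<\Gamma\le\Delta\quad\text{for every type $U$ of depth below $d$ with weights at most $\Omega_m$}.\tag{4}$$

Put $H=H_m(\gamma)$. We show that $H$ is closed under each operator $G$ of depth at most $d$, by induction on the depth of $G$. The basic case is known. Let $G$ be a fixed point operator with body $U$, and let its arguments belong to $H$ and have level $l$. Its value is $\vartheta_l(\beta)$, with $\beta\le|U|$ given by (3).

Since $\gamma>\Omega_{m-1}$, we have $\Omega_l\in H$. The inner induction gives $|U|\in H$, hence $\beta\in H$. There are three cases.

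- If $l>m$, then $\vartheta_l(\beta)\in H$ by Lemma 3.1(2).
- If $l<m$, then $\vartheta_l(\beta)<\Omega_{m-1}<\gamma$.
- If $l=m$, then $\beta<\Delta$ by (4). The definition of $\gamma$ gives $\vartheta_m(\beta)<\gamma$.

In each case the value belongs to $H$. ∎

## 5. The upper bound

In this section, variables denote possibly overlapping subsets $P_X$ of a partial order $\Lambda$. No connection between $P_X$ and the weight $|X|$ is assumed until Proposition 5.2.

Left sets always refer to the given partial order. However, every binary relation $R$ on $\Lambda$ also induces a relation $\le_R$ on each type.

A *reduction* from a subset of a type to another type is a map $f$ such that every label of $f(\sigma)$ is a label of $\sigma$, and
$$f(\sigma)\le_Rf(\tau)\implies\sigma\le_R\tau\qquad\text{for every binary relation $R$ on $\Lambda$}.$$
We allow the empty type $0$, of value $0$, as a target. It is eliminated from compound expressions by $0+U=U$, $0\times U=0$ and $0^*=M(0)=1$.

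**Lemma 5.1 (Descent).** *Let $W$ have depth at most $d$, with all weights powers of $\omega$. Let $t\in W$. Suppose that, for each $X$-label $x$ of $t$, the left set of $x$ in $P_X$ is empty or is denoted by an auxiliary variable of weight below $|X|$.*

*Then $L(t)$ has a reduction to a type $W'$ of depth at most $d$, in the original and auxiliary variables, such that $|W'|<|W|$.*

*Proof.* Distributivity and $M(U+U')\cong M(U)\times M(U')$ preserve labels, values and all relations $\le_R$. We may therefore assume that $W$ and, hereditarily, the arguments of its atoms are sums of monomials, and that every argument of $M$ is a monomial. The value of each monomial is a power of $\omega$.

We use main induction on $d$ and side induction on $W$. The cases of $1$ and of a variable are immediate.

**Sums.** Apply the side induction hypothesis to the summand containing $t$, and keep the others.

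**Products.** Let $t=(u_1,\dots,u_k)\in U_1\times\dots\times U_k$. Reduce each $L(u_i)$ to $U_i'$. Classify an element of $L(t)$ by the first $i$ for which its $i$th coordinate lies in $L(u_i)$. This gives a reduction to
$$\sum_iU_1\times\dots\times U_i'\times\dots\times U_k.$$
Each summand has value below $|W|$, which is a power of $\omega$. So the sum does too.

**Lists.** Let $t=(u_1,\dots,u_n)\in U^*$, and reduce each $L(u_i)$ to $U_i'$. Greedy matching decomposes any member of $L(t)$ as
$$\tau_1v_1\tau_2\cdots v_{i-1}\tau_i,\qquad 1\le i\le n,\quad v_j\in U,\quad\tau_j\in L(u_j)^*.$$
This gives a reduction to
$$\sum_{i=1}^n(U_1')^*\times U\times(U_2')^*\times\dots\times U\times(U_i')^*.$$
All factors have value below $\operatorname{list}(|U|)$. This ordinal has the form $\omega^{\omega^a}$, so it is closed under $\oplus$ and $\otimes$.

**Multisets.** Let $t=[u_1,\dots,u_n]\in M(U)$, with $U_i'$ as before. A member of $L(t)$ has fewer than $n$ entries that lie above all the $u_i$. Separating these entries from the rest gives a reduction to
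$$\Big(\sum_{i<n}U^i\Big)\times M(U_1'+\dots+U_n').$$
Since $U$ is a monomial, $|U|=\omega^a$ for some $a$, and $|U_1'+\dots+U_n'|<|U|$. The ordinal $|W|=\omega^{\omega^{a^\dagger}}$ is closed under $\oplus$ and $\otimes$, so the target has smaller value.

**Fixed points.** Let $W=F(U_1,\dots,U_k)$, where $F$ has body $V(\vec X,Y)\cong V_0+A$. Replace each $X_i$ in $V$ by a sum of new variables, one for each monomial of $U_i$. This changes neither the relations, the value nor the depth. So we may assume that each $U_i$ is a monomial.

Write $\gamma=|W|=\vartheta_m(\Delta+\eta)$. We use a third induction, on $t$. If $t=\circ$, then $L(t)$ is empty. Let $t=\kappa(\sigma)$.

*Reducing the body.* Take as a new label order $\Lambda'$ the disjoint sum of $U_1,\dots,U_k$ and $W$. Let $X_i$ denote $U_i$, with weight $|U_i|$. Let $Y$ denote $W$, with weight $\Omega_m$.

For each label $z\in\Lambda'$ of $\sigma$, consider its left set $L(z)$ within its own component. There is a reduction $f_z:L(z)\to W_z$ such that:

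- $|W_z|<|U_i|$ if $z\in U_i$, by the side induction;
- $|W_z|<\gamma<\Omega_m$ if $z\in W$, by the third induction.

If $L(z)$ is nonempty, introduce an auxiliary variable $Z_z$ for it, with weight $|W_z|$. All the $X_i$ and $Z_z$ have weight below $\gamma$.

Apply the main induction hypothesis, over $\Lambda'$, to whichever of $V_0$ and $A$ contains $\sigma$. We obtain a reduction $f:L(\sigma)\to V'$, where $V'$ has smaller depth than $F$, and one of the following holds:

- (a) $V'=V_0'+A$, with $|V_0'|<|V_0|$;
- (b) $V'=V_0+A'$, with $|A'|<|A|$ and $Y$ absent from $A'$.

In case (a), form the pointed fixed point of $V'$. In case (b), form the fixed point of the same kind as $F$. Substitute $U_i$ for $X_i$ and $W_z$ for $Z_z$, and call the result $W'$. For the moment we permit this fixed point to be linear or empty.

*Lifting the reduction.* Define $g:L(t)\to W'$ recursively by
$$g(\circ)=\circ\quad\text{(if $F$ is pointed)},\qquad g(\kappa(\tau))=\kappa\big(\hat g(f(\tau))\big).$$
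Here $\hat g$ applies $g$ to $Y$-labels, applies $f_z$ to $Z_z$-labels, and fixes $X_i$-labels.

The recursion is legitimate. If $\kappa(\tau)\in L(t)$, then (2) shows that $\tau\in L(\sigma)$ and that all $Y$-labels of $\tau$ lie in $L(t)$. The $Y$-labels of $f(\tau)$ are among those of $\tau$. Clearly $g$ introduces no new labels from $\Lambda$.

Fix a relation $R$ on $\Lambda$. Let $R'$ be the relation on $\Lambda'$ given by $\le_R$ on each component. We prove that $g(s)\le_Rg(s')$ implies $s\le_Rs'$, by induction on $s'$. Cases involving $\circ$ are immediate. Let $s=\kappa(\tau)$ and $s'=\kappa(\tau')$, and consider the two alternatives in (2).

- Suppose $\hat g(f(\tau))\le_R\hat g(f(\tau'))$. The induction hypothesis, the reductions $f_z$ and (P1) give $f(\tau)\le_{R'}f(\tau')$. Since $f$ is a reduction, $\tau\le_{R'}\tau'$. Hence $s\le_Rs'$.
- Suppose $g(s)\le_Rg(z)$ for a $Y$-label $z$ of $f(\tau')$. Then $s\le_Rz$ by induction. Since $z$ is also a $Y$-label of $\tau'$, we get $s\le_Rs'$.

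Thus $g$ is a reduction.

*Estimating the value.* If $W'$ is empty, we use the target $0$. Otherwise, Lemma 4.1 shows that $H_m(\gamma)$ contains the value of every type of smaller depth than $F$ in the variables $X_i,Z_z,Y$. If such a type does not contain $Y$, its value is below $\Omega_m$, and hence below $\gamma$.

If $V'$ is linear, write $V'\cong C+B\times Y$. Its fixed point reduces to $B^*\times(C+1)$. This has value below the $\varepsilon$-number $\gamma$, since $|B|,|C|<\gamma$. We use it as the target, with the same substitutions.

If $V'$ is nonlinear and its fixed point is evaluated at a level below $m$, then $|W'|<\Omega_{m-1}<\gamma$.

In the remaining case, $|W'|=\vartheta_m(\beta')$ with $\beta'\in H_m(\gamma)$. In case (a), we have $|V'|<|V_0|$, because $|V_0|$ is a multiple of $\Omega_m$ and $|A|<\Omega_m$. Thus $\beta'<\Delta$. In case (b), the new operator is exceptional exactly when $F$ is, so $\beta'=\Delta+\eta'$ with $\eta'<\eta$. In both cases,
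$$\beta'\in H_m(\gamma)\cap(\Delta+\eta).$$
The definition of $\vartheta_m$ gives $|W'|<\gamma$. ∎

**Proposition 5.2.** *If each $P_X$ is a nonempty wpo and $|X|=o(P_X)$, then $W$ is a wpo and $o(W)\le|W|$.*

*Proof.* Use transfinite induction on $|W|$, for all types and assignments at once.

Partition each $P_X$ as in Lemma 2.1, and replace $X$ by a sum of variables for the parts. The value is unchanged, and the original order quasi-embeds into the new one by (P1). So we may assume that all weights are powers of $\omega$.

Let $\Lambda$ be the disjoint sum of the $P_X$. Given $t\in W$, introduce the auxiliary variables required by Lemma 5.1, weighted by the maximal order types of their left sets. The lemma gives a quasi-embedding of $L(t)$ into a type of smaller value. By induction, $L(t)$ is a wpo and $o(L(t))<|W|$. Since $t$ was arbitrary, the claim follows. ∎

## 6. The lower bound

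In this section, each variable denotes the ordinal that is its weight. A *coding* of $W$ is a quasi-embedding $e:|W|\to W$ such that, for every hull $H$ containing $|W|$ and every $x<|W|$,
$$x\in H\iff\text{all labels of $e(x)$ belong to $H$}.\tag{5}$$

**Proposition 6.1.** *Every type has a coding, for every choice of weights.*

A coding of $F$ at the weights $|U_i|$, relabelled by codings of the $U_i$, is a coding of $F(\vec U)$. This follows from (P1) and the remark after Lemma 3.1. It therefore suffices to treat single operators, by induction on depth.

We repeatedly use cancellation for multisets over a partial order: $\sigma\uplus[u]\le\tau\uplus[u]$ implies $\sigma\le\tau$. Indeed, if an embedding uses $x\mapsto u$ and $u\mapsto y$, we can replace these by $x\mapsto y$.

### 6.1. Basic operators

The linearizations in this subsection are of a familiar kind. We give them in order to check (5).

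**Sums.** Cut both ordinals into the intervals given by their Cantor normal forms. Arrange all intervals by nonincreasing length, keeping their original order within each summand. This has the natural sum as its order type. Positions and labels differ by translations whose offsets lie in $H$, so (5) holds.

**Products.** First consider $\omega^a\times\omega^b$. The Cantor normal form of $a$ expresses $\omega^a$ as an ordinal product of nonincreasing factors $\omega^{\omega^c}$. Its elements are thus strings of digits, with later digits more significant. The same holds for $\omega^b$.

Merge the two sequences of factors in nonincreasing order. Their product is $\omega^{a\oplus b}$. Splitting a string into its two substrings is a quasi-embedding, as one sees from the most significant differing digit. It satisfies (5) by (1).

For arbitrary ordinals, cut the product into rectangles $\omega^{a_i}\times\omega^{b_j}$ using Cantor normal forms. Arrange these by nonincreasing $a_i\oplus b_j$, breaking ties lexicographically in $(i,j)$. This respects the product order and gives the natural product. Again all offsets lie in $H$.

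**Lists over $\alpha$.** Let $\varepsilon$ be the largest $\varepsilon$-number at most $\alpha$, or $1$ if there is none. Order the words over $\varepsilon$ by length and then lexicographically. They receive the positions below $\operatorname{list}(\varepsilon)$.

Now let $\varepsilon\le\xi<\alpha$, and suppose that the words over $\xi$ have positions $\pi(w)<\lambda=\operatorname{list}(\xi)$. A word with largest letter $\xi$ has a unique form $w_0\xi w_1\cdots\xi w_k$, with $k\ge1$ and all $w_i$ over $\xi$. Give it the position
$$\lambda^k\cdot(1+\pi(w_0))+\lambda^{k-1}\cdot\pi(w_1)+\dots+\pi(w_k).$$
These positions fill the interval from $\lambda$ to $\lambda^\omega=\operatorname{list}(\xi+1)$. Since $\operatorname{list}$ is continuous at limits in $(\varepsilon,\alpha]$, we obtain a bijection with $\operatorname{list}(\alpha)$.

This is a linear extension. An embedding cannot decrease the largest letter. If that letter is unchanged, it cannot decrease its number of occurrences. If that number is also unchanged, it embeds corresponding blocks.

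The leading exponent of the displayed position shows that $E(\xi)$ is contained in the $E$-set of that position. Hence either side of (5) implies $\xi,\lambda\in H$. Now (5) follows from (1) by induction on $\xi$. For words over $\varepsilon$, it follows directly from (1).

**Multisets over $\alpha$.** If $\alpha=\omega^a$ and $a^\dagger=a$, use Cantor normal forms:
$$\omega^{\xi_1}+\dots+\omega^{\xi_k}\longmapsto[\xi_1,\dots,\xi_k].$$
If $\alpha=\varepsilon$ is an $\varepsilon$-number, identify $\operatorname{mset}(\varepsilon)=\varepsilon^\omega$ with the words over $\varepsilon$ as above, and use
$$(x_1,\dots,x_k)\longmapsto[x_1,\ x_1\oplus x_2,\ \dots,\ x_1\oplus\dots\oplus x_k].$$
This is a quasi-embedding, because an embedding between multisets of ordinals of equal size compares their sorted entries componentwise. Both maps satisfy (5).

Next, cut $\alpha=\varepsilon\cdot\omega^n$ into $\omega^n$ consecutive intervals of length $\varepsilon$. Finally, cut a general $\alpha$ into its Cantor normal form intervals. In each case, $\operatorname{mset}(\alpha)$ is the ordinal product of the values for the intervals. Write a position as a finitely supported string with one digit per interval. Code each digit by a multiset in that interval, and take the union. The digit $0$ gives the empty multiset.

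If one such union embeds into another, cancel the common part above the most significant differing digit. The parts for that digit then embed, so we have a quasi-embedding. Property (5) follows from (1).

### 6.2. Fixed point operators

Let $F$ have body $V\cong V_0+A$ and arguments $\vec\alpha$ of level $m$. In this subsection, write
$$\Omega=\Omega_m,\qquad\vartheta=\vartheta_m,\qquad\beta_0=\Delta+\eta,\qquad\gamma=\vartheta(\beta_0).$$
By induction, all types of smaller depth have codings.

Let $V^+$ be $V(\vec\alpha,\Omega)$. If $F$ is pointed, adjoin a least element $\circ$ without labels, and put $\kappa(\circ)=\circ$.

**Step 1: A sufficient condition.** We will construct $c:\gamma\to V^+$ with these properties:

- **(C1)** $c$ is a quasi-embedding.
- **(C2)** Every $Y$-label of $c(x)$ is below $x$.
- **(C3)** If $H$ has level below $m$ and contains $\gamma$, then $x\in H$ if and only if all labels of $c(x)$ belong to $H$.

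Given $c$, define $e(x)$ recursively: replace each $Y$-label $y$ of $c(x)$ by $e(y)$, and apply $\kappa$. This is the usual way of mapping collapsing terms into trees; compare [FRW, F2].

We show by induction on $y$ that $e(x)\le e(y)$ implies $x\le y$. Cases involving $\circ$ follow directly from (C1). In the first alternative of (2), the induction hypothesis and (P1) give $c(x)\le c(y)$, so (C1) applies. In the second, $e(x)\le e(y')$ for some $y'<y$, and the induction hypothesis applies.

For hulls of level below $m$, (5) follows from (C3) by induction on $x$. A hull of level at least $m$ that contains $\gamma$ contains all smaller ordinals, so both sides of (5) hold. Thus $e$ is a coding.

**Step 2: Separating pairs from collapsing terms.** Call a hull *suitable* if it has level at most $m$ and contains $\Delta$. We construct elements $p(u,v)\in V_0$ for $u\le v<\Omega$, and a quasi-embedding $q:\Delta\to V_0$, such that:

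- **(S1)** The $Y$-labels of $p(u,v)$ are $u$, $v$ and a fixed number of zeros. Its other labels belong to every suitable hull.
- **(S2)** Each $q(\beta)$ has a nonzero $Y$-label, and $q(\beta)\not\le p(u,v)$ for all $u,v$.
- **(S3)** A suitable hull contains $\beta$ if and only if it contains all labels of $q(\beta)$.

Suppose first that no element of $V_0$ has three or more $Y$-labels. Then
$$V_0\cong C\times Y\times Y+B\times Y,$$
where $B,C$ do not contain $Y$ and the second summand may be absent. Take codings $e_B,e_C$. For $\xi,\zeta<\Omega$, define
$$\begin{aligned}
e_0(\Omega^2\cdot\nu+\Omega\cdot\xi+\zeta)&=(e_C(\nu),1+\xi,1+\zeta)&&(\nu<|C|),\\
e_0(\Omega^2\cdot|C|+\Omega\cdot\nu+\xi)&=(e_B(\nu),1+\xi)&&(\nu<|B|).
\end{aligned}$$
Put $q(\beta)=e_0(\Omega^2+\beta)$ and $p(u,v)=(e_C(0),u,v)$. Values of $q$ in the first summand have $\nu>0$, which gives (S2). Suitable hulls contain $|B|$ and $|C|$, so (1) and (5) give (S1) and (S3).

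Now suppose that a monomial $V_1$ of $V_0$ has an element with at least three $Y$-labels. In that element, set two $Y$-labels to $u,v$ and all other labels to $0$. This defines $p(u,v)$.

Every atom other than $Y$ that contains $Y$ admits *padding*: a quasi-embedding into itself that keeps all labels and adds only zeros, including at least three $Y$-labels.

- For lists or multisets, append three copies of a fixed entry that has a $Y$-label and only zero labels. The appended entries can be cancelled from an inequality.
- For a fixed point, choose an element $t_0$ with at least three $Y$-labels and only zero labels. It exists by nonlinearity. Choose a constructor $w$ with at least two recursive positions and only zero labels elsewhere. Use $t\mapsto\kappa(w[t,t_0,\dots,t_0])$.

  Suppose the image of $t$ is below that of $t'$. In the first alternative of (2), (P2) and cancellation give $t\le t'$. In the second, the image of $t$ is below $t'$ or $t_0$. It is strictly above $t_0$, so it is below $t'$. Again $t\le t'$.

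Start with a coding of $V_0$, restricted to $\Delta\le|V_0|$. In every monomial that has an atom as above, pad one such atom. Then replace every $Y$-label $\xi$ by $1+\xi$. Call the resulting quasi-embedding $q$. It satisfies (S3).

The unpadded monomials have the form $C\times Y^k$, with $k\ge1$ and $Y$ absent from $C$. Hence every value of $q$ has a nonzero $Y$-label, and every value in $V_1$ has at least three. Since $p(u,v)\in V_1$ has at most two, (P2) gives (S2).

In both constructions, (S1) and (P2) yield
$$p(u,v)\le p(u',v')\implies u\le u'\text{ and }v\le v'.\tag{6}$$

**Step 3: Leaves.** Let $e_A$ be a coding of $A$, if $A$ is present. Choose $b\in V^+$ as follows:

- If $F$ is pointed, put $b=\circ$.
- If $F$ is exceptional, put $b=e_A(0)$.
- Otherwise, choose $b\in V_0$ with no $Y$-labels and only zero labels.

For $\xi<\eta$, put $q(\Delta+\xi)=e_A(1+\xi)$ in the exceptional case, and $q(\Delta+\xi)=e_A(\xi)$ otherwise. This extends $q$ to a quasi-embedding $\beta_0\to V$.

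**Step 4: An initial segment.** Large parameters can create $\varepsilon$-numbers below $\gamma$ that are not of the form $\vartheta(\beta)$ with $\beta<\beta_0$. We isolate an initial segment that contains them.

Put $\delta_*=k_m(\Delta)$ and $\delta_0=\max(\delta_*,k_m(\beta_0))<\gamma$. If $\delta_i>\delta_*$ and $\delta_i=\vartheta(\beta_{i+1})$ for some $\beta_{i+1}<\beta_0$, put
$$\delta_{i+1}=\max(\delta_*,k_m(\beta_{i+1}))<\delta_i.$$
Otherwise stop. Let $\delta$ be the last term. It is zero or an $\varepsilon$-number, and it has these properties:

- **(D1)** Every $\varepsilon$-number strictly between $\delta$ and $\gamma$ is $\vartheta(\beta)$ for some $\beta<\beta_0$.
- **(D2)** If $\delta>\delta_*$, then $\delta\le\eta$, and $\vartheta(\Delta+\xi)<\delta$ for all $\xi<\delta$.
- **(D3)** We have $\delta\ge\Omega_{m-1}$. Every hull of level below $m$ that contains $\gamma$ also contains $\delta$.

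For (D1), apply (H6) to the $\varepsilon$-numbers between $\delta_i$ and $\vartheta(\beta_i)$, for each $i$. The nonfinal $\delta_i$ have the required form by construction.

For (D2), note that $\delta$ is not $\vartheta(\beta)$ for any $\beta\le\beta_0$. By (H6), $\vartheta(\beta)<\delta$ for all $\beta\le\beta_0$ in $H_m(\delta)$. In particular, $\beta_0\notin H_m(\delta)$. Since $\Delta\in H_m(\delta)$, both claims follow.

For (D3), we have $\Omega_{m-1}<\gamma$, and $\Omega_{m-1}$ is not a value of $\vartheta$. So (D1) gives $\delta\ge\Omega_{m-1}$. Now (H3) and (H4) show successively that the hull contains $\beta_0,\delta_*,\delta_0,\beta_1,\delta_1,\dots$.

**Step 5: Definition of $c$.** Put $c(0)=b$. The other cases are as follows.

1. Suppose $0<x<\delta$. If $\delta>\delta_*$, put $c(x)=q(\Delta+x)$, using (D2).

   If $\delta=\delta_*$, Lemma 3.1(3) gives a variable $X\ne Y$ in $V_0$ of weight at least $\delta$. Fix an element of $V_0$ with an $X$-label. Obtain $c(x)$ by setting its $X$-labels to $x$ and all other labels to $0$.

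2. If $\delta>0$, put $c(\delta)=p(0,1)$.

3. Suppose $x>\delta$ is not an $\varepsilon$-number. Let $\omega^u$ be the last term of its Cantor normal form. Let $v$ be the sum of the preceding terms, or put $v=u$ if there are none. Then
   $$u\le v<x,\qquad x=v+\omega^u,\qquad E(x)=E(u)\cup E(v).$$
   Put $c(x)=p(u,v)$. Note that $v$ is at least every $\varepsilon$-number below $x$.

4. If $x>\delta$ is an $\varepsilon$-number, write $x=\vartheta(\beta)$ by (D1), and put $c(x)=q(\beta)$.

**Step 6: Verification.** Property (C2) needs an argument only in case 4 with $\beta<\Delta$. The hull $H_m(x)$ contains $\beta$ and is suitable, since $x>\delta_*$. By (S3) and (H2), all labels of $q(\beta)$ are below $x$.

A hull as in (C3) contains $\vec\alpha$, $\Delta$ and $|A|$. Hence the equivalence in (S3) holds for it for all $\beta<\beta_0$. It also contains $0$ and the labels of $b$. This gives (C3) at $0$ and in case 1. Case 2 follows from (D3) and (S1), and case 3 from (H1) and (S1). Case 4 follows from (H3), since $x>\delta\ge\Omega_{m-1}$.

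For (C1), suppose that $y<x$ and $c(x)\le c(y)$. We derive a contradiction in each case.

*Suppose $y=0$.* If $b=\circ$, nothing else is below $b$. If $b=e_A(0)$, then $c(x)$ lies in $V_0$ or equals some $e_A(1+\xi)$, so it is not below $b$. In the remaining case, $c(x)$ lies in $A$, has a $Y$-label, or has a nonzero label. Each possibility excludes $c(x)\le b$.

*Suppose $0<y<\delta$.* If $x<\delta$, use (P2) or the fact that $q$ is a quasi-embedding. If $x\ge\delta$, then $c(x)$ has a nonzero $Y$-label or equals $q(\Delta+\xi)$ with $x=\vartheta(\Delta+\xi)$. The first possibility contradicts (P2). In the second, either $\delta=\delta_*$ and the two elements lie in different summands, or (D2) gives $\xi\ge\delta>y$. Both exclude $c(x)\le c(y)$.

*Suppose $y$ falls under case 2 or 3*, so that $c(y)=p(u',v')$. Then $x$ cannot fall under case 4, by (S2) and the incomparability of $A$ and $V_0$. Hence $x$ falls under case 3, and (6) gives
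$$x=v+\omega^u\le v'+\omega^{u'}\le y.$$

*Suppose $y=\vartheta(\beta')$ falls under case 4.* If $x$ falls under case 3, then $c(x)$ has a $Y$-label $v\ge y$. This contradicts (P2) and (C2).

So $x=\vartheta(\beta)$ and $q(\beta)\le q(\beta')$, whence $\beta<\beta'$. The hull $H_m(y)$ is suitable. We claim that it contains $\beta$.

- If $\beta=\Delta+\xi$, then $\beta'=\Delta+\xi'$ with $\xi<\xi'$. Since $\beta'\in H_m(y)$, we have $\xi'<y$, and the claim follows.
- If $\beta<\Delta$, the $Y$-labels of $q(\beta)$ are below $y$ by (P2) and (C2). Its other labels are below $y$ by Lemma 3.1(3). So (S3) gives the claim.

The definition of $\vartheta(\beta')$ now gives $x=\vartheta(\beta)<y$, a contradiction. This proves (C1), and completes the proof of Proposition 6.1. ∎

## 7. Proofs of the main theorems

**Proof of Theorem C.** Proposition 5.2 shows that $W(\vec P)$ is a wpo and gives the upper bound. Put $\alpha_i=o(P_i)$. Quasi-embeddings $\alpha_i\to P_i$ induce a quasi-embedding $W(\vec\alpha)\to W(\vec P)$, by (P1). Composing it with a coding gives the lower bound. ∎

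**Proof of Theorem A.** Eliminate empty constants from $W$, and regard the remaining constants as values of variables. Since $\mathcal B(X)=\mu_Z(X+Z\times Z)$, we obtain a type $V$ with $W(Y)=V(\vec P,Y)$.

Theorem C gives $|V|=o(W(\Omega))=\Omega^2+\beta$, where $Y$ has weight $\Omega=\Omega_1$. In particular, $V$ is nonlinear. By definition, $\mathcal T(W)$ is the pointed fixed point $\mu_Y^\circ V$. Theorem C and (3) give
$$o(\mathcal T(W))=\vartheta_1(\beta).$$

It remains to compare $\vartheta_1$ with the function $\vartheta$ of [MRW2]. For $\alpha<\varepsilon_{\Omega+1}$, let $k(\alpha)$ be the largest coefficient in the hereditary base-$\Omega$ normal form. There, $\vartheta(\alpha)$ is the least power $\zeta$ of $\omega$ such that $k(\alpha)<\zeta$, and $\vartheta(\alpha')<\zeta$ whenever $\alpha'<\alpha$ and $k(\alpha')<\zeta$.

For countable $\xi$, induction gives $\omega^\xi\le\vartheta(\xi)\le\omega^{\xi+1}$. So closure under $\vartheta$ on countable arguments means exactly that $\zeta$ is an $\varepsilon$-number. For such $\zeta$, the conditions $k(\Omega+\alpha)<\zeta$ and $\alpha\in H_1(\zeta)$ are equivalent. Induction on $\alpha$ now gives
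$$\vartheta(\Omega+\alpha)=\vartheta_1(\alpha).$$
Thus the two functions agree for $\Omega\cdot\omega\le\alpha<\varepsilon_{\Omega+1}$.

The value $\vartheta(\varepsilon_{\Omega+1})$ is defined as the supremum of the values at the finite towers $\Omega,\Omega^\Omega,\dots$. These towers belong to every hull of level $1$. So does $\varepsilon_{\Omega+1}$, which equals $\vartheta_2(\Omega)$ by (H5). Continuity of hulls shows that $\vartheta_1(\varepsilon_{\Omega+1})$ is the same supremum.

Finally, $\Omega^2+\beta=\beta$ holds exactly when $\Omega^2+\beta\ge\Omega^2\cdot\omega$. Since $\vartheta_1$ is injective, the assertions about the threshold follow. ∎

**Proof of Theorem B.** We use Freund's reconstruction of the gap condition [F1]. Define
$$T_0(X)=X,\qquad G_{n+1}(X)=\mu_Y\big(X+M(T_n(Y))\big),\qquad T_{n+1}(X)=T_n(G_{n+1}(X)).$$
Freund shows that $T_n(\emptyset)$ is isomorphic to the trees with $n$ labels under strong gap embeddability. For $n\ge1$, $G_n(\emptyset)$ is isomorphic to the suborder of trees with root label $0$. The decomposition cuts each branch at its first vertex labelled $0$.

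We prove $|T_n|=s_n$ and $|G_{n+1}|=w_{n+1}$ by induction on $n$. Let $\alpha>0$ have level $m$. The ordinal $s_n(\Omega_m)$ is an $\varepsilon$-number at least $\Omega_m$. Thus, when $Y$ has weight $\Omega_m$,
$$|M(T_n(Y))|=\operatorname{mset}(s_n(\Omega_m))=s_n(\Omega_m)^\omega.$$
This ordinal absorbs $\Omega_m^2$ on the left. The empty multiset shows that $G_{n+1}$ is not exceptional. So (3) gives $|G_{n+1}|(\alpha)=w_{n+1}(\alpha)$, and composition gives $|T_{n+1}|(\alpha)=s_{n+1}(\alpha)$.

The same computation applies when the summand $X$ is omitted. By Theorem C,
$$o(G_n(\emptyset))=w_n(0),\qquad o(T_n(\emptyset))=s_n(0).$$

On trees with root label $0$, weak and strong gap embeddability coincide. So $G_n(\emptyset)$ is a suborder of the weak gap order. Conversely, adding a new root labelled $0$ quasi-embeds the weak gap order into $G_n(\emptyset)$, since an embedding between the enlarged trees restricts to a weak gap embedding between the original trees. Hence the weak gap order has maximal order type $w_n(0)$. ∎

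**Remark.** Theorem A does not extend to all normal WPO-dilators, even to the finite ones studied in [FU]. Consider
$$W(X)=X^3+\{(x,y)\in X^2:x\text{ and }y\text{ are incomparable}\}.$$
Quasi-embeddings preserve incomparability, so this is a finite normal WPO-dilator. The second summand is empty on linear orders, so $o(W(\Omega))=\Omega^3$. If $x,y\in\mathcal T(X^3)$ are incomparable, then $\mathcal T(X^3)$ is contained in the left set of $\kappa(x,y)$ in $\mathcal T(W)$. Therefore
$$o(\mathcal T(W))>o(\mathcal T(X^3))=\vartheta(\Omega^3).$$
Some restriction on the transformations in Weiermann's formula is thus necessary.

## References

- **[dJP]** D. de Jongh and R. Parikh, *Well-partial orderings and hierarchies*, Indag. Math. 39 (1977), 195–207.
- **[F1]** A. Freund, *From Kruskal's theorem to Friedman's gap condition*, Math. Structures Comput. Sci. 30 (2020). arXiv:2003.02714.
- **[F2]** A. Freund, *Bachmann–Howard derivatives*. arXiv:2105.09915.
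- **[FRW]** A. Freund, M. Rathjen and A. Weiermann, *Minimal bad sequences are necessary for a uniform Kruskal theorem*, Adv. Math. 400 (2022). arXiv:2001.06380.
- **[FU]** A. Freund and P. Uftring, *The uniform Kruskal theorem: between finite combinatorics and strong set existence*, Phil. Trans. R. Soc. A (2023). arXiv:2208.00209.
- **[H]** R. Hasegawa, *Well-ordering of algebras and Kruskal's theorem*, in Logic, Language and Computation, LNCS 792 (1994), 133–172.
- **[MRW1]** J. van der Meeren, M. Rathjen and A. Weiermann, *Well-partial-orderings and the big Veblen number*, Arch. Math. Logic 54 (2015).
- **[MRW2]** J. van der Meeren, M. Rathjen and A. Weiermann, *An order-theoretic characterization of the Howard–Bachmann-hierarchy*, Arch. Math. Logic 56 (2017). arXiv:1411.4481.
- **[RMW]** M. Rathjen, J. van der Meeren and A. Weiermann, *Ordinal notation systems corresponding to Friedman's linearized well-partial-orders with gap-condition*, Arch. Math. Logic 56 (2017), 607–638. arXiv:1505.01359.
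- **[RW]** M. Rathjen and A. Weiermann, *Proof-theoretic investigations on Kruskal's theorem*, Ann. Pure Appl. Logic 60 (1993), 49–88.
- **[Sch]** D. Schmidt, *Well-partial orderings and their maximal order types*, Habilitationsschrift, Heidelberg, 1979.
- **[Si]** S. Simpson, *Nonprovability of certain combinatorial properties of finite trees*, in Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, 87–117.
- **[U1]** P. Uftring, *The uniform Kruskal theorem over $\mathsf{RCA}_0$*. arXiv:2502.03978.
- **[U2]** P. Uftring, *Maximal order types for sequences with gap condition*. arXiv:2507.21877.
- **[vdM]** J. van der Meeren, *Connecting the two worlds: well-partial-orders and ordinal notation systems*, PhD thesis, Ghent University, 2015.
- **[W]** A. Weiermann, *A computation of the maximal order type of the term ordering on finite multisets*, CiE 2009, LNCS 5635.
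- **[WW]** A. Weiermann and G. Wilken, *Ordinal arithmetic with simultaneously defined theta-functions*, Math. Log. Q. 57 (2011).
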